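\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idp}{\mathfrak{p}}

\begin{document}
\title[Canonical thresholds]{Canonical thresholds, Euler products and Brieskorn singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We characterize the canonical threshold of a pair by the convergence of a
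series of $p$-adic integrals. We show that the greatest common divisor of
the values of coprime polynomials exceeds $T$ with probability asymptotic
to $\kappa T^{-c}(\log T)^{\rho-1}$, where $c$ is the canonical threshold
of their ideal and $\rho$ is the number of divisors realizing it. We also
compute the canonical threshold of a Brieskorn singularity in every
dimension. Deciding whether such a singularity is terminal turns out to
be coNP-complete, and approximating its minimal log discrepancy within any
constant factor is NP-hard.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a variety with canonical singularities over a field of
characteristic zero, and let $S\neq0$ be an effective $\Q$-Cartier Weil
divisor on it. We write $A(E)$ for the log discrepancy of a prime divisor
$E$ over $X$, so that its discrepancy is $A(E)-1$.
\begin{definition}
The \emph{canonical threshold} $\ct(X,S)$ is the largest $c\in[0,1]$ such
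that $A(E)-c\ord_E S\geq1$ for all exceptional divisors $E$ over $X$. If
$\ida$ is a proper ideal whose zero set has codimension at least $2$, we put
$$\ct(X,\ida)=\min_{\ord_E\ida>0}\frac{A(E)-1}{\ord_E\ida}\,.$$
\end{definition}
The central problem about these numbers is the following.
\begin{conjecture}\label{C:ACC}
In each dimension, the numbers $\ct(X,S)$ satisfy the ascending chain
condition (ACC).
\end{conjecture}
Stepanov \cite{Stepanov} proved this for smooth threefolds, after
Prokhorov \cite{Prokhorov} had found the gap $(5/6,1)$ in dimension $3$.
The case of arbitrary threefolds is due to Chen \cite{Chen} and to Han,
Liu and Luo \cite{HLL}, and the threefold thresholds have since been
classified \cite{CCW}.

We do not settle Conjecture~\ref{C:ACC}. Our results concern two other
matters raised in \cite{Stepanov}, and they hold in every dimension.

The first is a question from the introduction of that paper. The log
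canonical threshold is the exponent at which an integral ceases to
converge. Is there a similar description of the canonical threshold? There
is one if we integrate at all primes together.

Let $X$ be affine and defined over a number field $k$, and let $S$ be
reduced. After shrinking $X$, choose a generator $\omega$ of
$\mathcal O_X(rK_X)$ and an equation $f$ of $rS$ for some $r>0$. Let
$\Sigma$ be the set of points of $S$ at which $S$ or $X$ is singular.
Spread these data out over the integers of $k$, away from finitely many
primes. For the remaining primes $\idp$ put
$$J_\idp(s)=\int_{\{x\in X(\mathcal O_\idp)\,:\,x\bmod\idp\,\in\,\Sigma\}}
|f|_\idp^{-s/r}\,|\omega|_\idp^{1/r}\,.$$
\begin{theorem}\label{T:series}
After finitely many further primes are omitted, the following holds for all
$0\leq s<1$: the series $\sum_\idp J_\idp(s)$ converges if and only if
$s<\ct(X,S)$.
\end{theorem}
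On affine space this leads to a description in which no birational geometry
is visible. Densities in $\Z^n$ are taken with respect to the cubes
$[-B,B]^n$, $B\to\infty$.
\begin{theorem}\label{T:gcd}
Let $f_1,\dots,f_l\in\Z[x_1,\dots,x_n]$ have a nonempty common zero set of
codimension at least $2$ in $\C^n$. Let $\ida$ be their ideal, put
$c=\ct(\mathbb A^n_\Q,\ida)$, and let $\rho$ be the number of prime divisors
over $\mathbb A^n_\Q$ realizing $c$. Then the set of $x\in\Z^n$ with
$\gcd(f_1(x),\dots,f_l(x))>T$ has a density $\Delta(T)$, and
$$\Delta(T)\sim\kappa\,T^{-c}(\log T)^{\rho-1}\qquad(T\to\infty)$$
for some $\kappa>0$.
\end{theorem}
The proofs use standard tools: Denef's formula \cite{Denef}, and the
comparison of Euler products with zeta functions as in \cite{dSG} and
\cite{CLT}. The relevance of discrepancies to the convergence of adelic
volumes goes back to \cite{BT}.

The second matter concerns the Brieskorn singularities
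\begin{equation}\label{E:Brieskorn}
S_a=\{x_1^{a_1}+\dots+x_n^{a_n}=0\}\subset\C^n\,,\qquad n\geq3,\ a_i\geq2\,.
\end{equation}
Put $\lambda=\sum1/a_i$. The log canonical threshold of $S_a$ is
$\min\{1,\lambda\}$, and $S_a$ is canonical exactly when $\lambda>1$.
Stepanov computed $\ct(\C^3,S_a)$ and noted how much more involved the answer
is. We show that the difficulty is intrinsic. The exponents are written in
binary, and $n$ is part of the input. By $\mld_0$ we denote the minimal log
discrepancy at the origin.
\begin{theorem}\label{T:hard}
\begin{description}
\item[(i)] Deciding whether $\ct(\C^n,S_a)\leq1/2$ is NP-complete.
\item[(ii)] Deciding whether $S_a$ is terminal is coNP-complete.
\item[(iii)] For each fixed integer $C\geq2$, it is NP-hard to distinguish
$\mld_0(S_a)=1$ from $\mld_0(S_a)\geq C$.
\end{description}
\end{theorem}
Thus, unless $\mathrm P=\mathrm{NP}$, no formula for these thresholds can be
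evaluated in polynomial time. Unless $\mathrm{NP}=\mathrm{coNP}$, terminality
does not even admit short certificates.

The closest earlier results known to us are the hardness theorems for
simultaneous Diophantine approximation of Lagarias \cite{Lagarias} and of
Eisenbrand and Rothvo\ss{} \cite{ER}. The use of label cover for lattice
problems comes from \cite{ABSS}. The main additional step here is
Lemma~\ref{L:encode}, which realizes an arbitrary one-sided approximation
problem by a Brieskorn singularity of polynomial size.

Theorems~\ref{T:series} and~\ref{T:gcd} are proved in
Section~\ref{S:Euler}. Section~\ref{S:Brieskorn} contains the formula for
$\ct(\C^n,S_a)$, and Section~\ref{S:hard} the proof of Theorem~\ref{T:hard}.

\section{Canonical thresholds and Euler products}\label{S:Euler}

\subsection{Reduction to a resolution}
We keep the notation of Theorem~\ref{T:series} and put $n=\dim X$. Take a
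log resolution $\pi\colon Y\to X$ over $k$ which is an isomorphism wherever
both $X$ and $S$ are smooth. We arrange that $\pi^{-1}(\Sigma)$ is a divisor
and that the strict transform $S'$ of $S$ is smooth.

Let $E_i$ run over the exceptional divisors and the components of $S'$. Put
$$A_i=A(E_i)\,,\qquad N_i=\ord_{E_i}S\,,\qquad b_i(s)=A_i-sN_i\,.$$
For a set $I$ of indices, $E_I^\circ$ denotes the locus of points of $Y$
which lie on $E_i$ exactly for $i\in I$. Let $I_0$ be the set of $i$ with
$\pi(E_i)\subseteq\Sigma$. For $i\in I_0$ we have $N_i>0$. For $i\notin I_0$,
either $A_i=N_i=1$, or $A_i\geq1$ and $N_i=0$. Since $(Y,S')$ is canonical,
\begin{equation}\label{E:ctres}
\ct(X,S)=\min\Bigl\{1,\ \min_{i\in I_0}\frac{A_i-1}{N_i}\Bigr\}\,.
\end{equation}

We shall use the Lang--Weil estimate \cite{LW} in the following form. Let $q$
be the norm of $\idp$, and let $k_i$ be the algebraic closure of $k$ in
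$k(E_i)$. Let $\nu_i(\idp)$ be the number of primes of $k_i$ of residue degree
one over $\idp$. Then, for almost all $\idp$,
\begin{equation}\label{E:LW}
\#E_I^\circ(\mathbb F_q)=O(q^{n-|I|})\,,\qquad
\#E_{\{i\}}^\circ(\mathbb F_q)=\nu_i(\idp)q^{n-1}+O(q^{n-3/2})\,.
\end{equation}

\begin{lemma}[cf. \cite{Denef}, Theorem 3.1]\label{L:Denef}
For almost all $\idp$,
$$J_\idp(s)=q^{-n}\sum_{I\cap I_0\neq\emptyset}\#E_I^\circ(\mathbb F_q)
\prod_{i\in I}\frac{q-1}{q^{b_i(s)}-1}\,.$$
A term with $E_I^\circ(\mathbb F_q)\neq\emptyset$ and $b_i(s)\leq0$ for some
$i\in I$ is to be read as $+\infty$, and terms with
$E_I^\circ(\mathbb F_q)=\emptyset$ are omitted.
\end{lemma}
\begin{proof}
For almost all $\idp$, the resolution extends to a proper morphism over
$\mathcal O_\idp$ with smooth source and relative normal crossings. It
identifies $Y(\mathcal O_\idp)$ with $X(\mathcal O_\idp)$ up to null sets.
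The points reducing to a given point of $E_I^\circ(\mathbb F_q)$ have
coordinates $y\in(\idp\mathcal O_\idp)^n$ in which the integrand is
$\prod_{i\in I}|y_i|^{b_i(s)-1}|dy|$. Finally, the integral of $|y|^{b-1}$
over $\idp\mathcal O_\idp$ equals $q^{-1}(q-1)/(q^b-1)$ for $b>0$, and it is
infinite for $b\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:series}]
Suppose that $s<\ct(X,S)$. By \eqref{E:ctres}, all $b_i(s)$ are positive, and
$b_i(s)\geq1+\varepsilon$ for $i\in I_0$ and some $\varepsilon>0$. By
\eqref{E:LW}, the term indexed by $I$ is $O(q^{-\sum_{i\in I}b_i(s)})$. Hence
$J_\idp(s)=O(q^{-1-\varepsilon})$, and the series converges.

Suppose that $\ct(X,S)\leq s<1$. Then $b_i(s)\leq1$ for some $i\in I_0$. If
$\idp$ splits completely in $k_i$ and $q$ is large, the term with $I=\{i\}$
is at least $1/(2q)$. These primes have positive Dirichlet density, so the
series diverges.
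\end{proof}

\begin{remark}
Working over a number field does not restrict the possible thresholds. A
complex pair and its resolution can be spread out over a variety over $\Q$.
A general closed fibre then has the same numbers $A_i$ and $N_i$.
\end{remark}

\subsection{Common divisors of polynomial values}
We turn to Theorem~\ref{T:gcd}. Write $V$ for the zero set of $\ida$, and put
$D(x)=\gcd(f_1(x),\dots,f_l(x))$. Let $\delta_p(e)$ be the measure of the set
of $x\in\Z_p^n$ with $\min_jv_p(f_j(x))=e$, and put
$$\delta(d)=\prod_p\delta_p(v_p(d))\,.$$

\begin{lemma}\label{L:density}
The density $\Delta(T)$ exists and equals $\sum_{d>T}\delta(d)$.
\end{lemma}
\begin{proof}
Since $V$ has codimension at least $2$, we have $1-\delta_p(0)=O(p^{-2})$.
Hence $\sum_d\delta(d)=1$. By the Chinese remainder theorem, the conditions
$v_p(D(x))=v_p(d)$ for all $p\leq M$ define a set of density
$\prod_{p\leq M}\delta_p(v_p(d))$.

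Ekedahl's sieve (\cite{Ekedahl}; see also \cite{Poonen}) says that, in
codimension at least $2$, the set of $x$ for which some prime $p>M$ divides
all $f_j(x)$ has upper density tending to $0$ as $M\to\infty$. Therefore
$\{D=d\}$ has density $\delta(d)$. The set $\{D=0\}$ has density zero, and the
lemma follows by passing to the complement of $\{D\leq T\}$.
\end{proof}

Now let $\pi\colon Y\to\mathbb A^n_\Q$ be a log resolution of $\ida$ which is
an isomorphism outside $V$. Let the $E_i$ be the components of $\pi^{-1}(V)$,
put $N_i=\ord_{E_i}\ida$, and keep the rest of the notation above. Then
$c=\min_i(A_i-1)/N_i>0$.

The divisor $\sum(A_i-1-cN_i)E_i$ is effective. Hence every divisor $E$
exceptional over $Y$ has $A(E)-c\ord_E\ida\geq2$. It follows that $\rho$ is
the number of indices $i$ with $b_i(c)=1$.

\begin{lemma}\label{L:Euler}
The series $F(s)=\sum_d\delta(d)d^s$ converges for $\re s<c$, and
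$$F(s)=U(s)\prod_i\zeta_{k_i}(A_i-N_is)\,,$$
where $U$ is holomorphic on $\re s<c+\varepsilon$ for some $\varepsilon>0$,
and $U(c)>0$.
\end{lemma}
\begin{proof}
Choose $\varepsilon$ such that $\re b_i(s)\geq2/3$ for all $i$ whenever
$\re s\leq c+\varepsilon$. The series has the Euler factors
$$F_p(s)=\sum_e\delta_p(e)p^{es}
=\int_{\Z_p^n}\bigl(\max_j|f_j(x)|_p\bigr)^{-s}dx\,.$$
On the compact preimage of $\Z_p^n$ in $Y(\Q_p)$, the integrand is locally
bounded by a multiple of $\prod|y_i|^{\re b_i(s)-1}$. So for every $p$ the
function $F_p$ is holomorphic on $\re s<c+\varepsilon$, and $F_p(c)>0$.

For almost all $p$, the computation of Lemma~\ref{L:Denef} gives the same
formula for $F_p$, with the sum taken over all $I$. The term with
$I=\emptyset$ is $1+O(p^{-2})$. By \eqref{E:LW}, the terms with $|I|\geq2$ are
$O(p^{-4/3})$, and the term with $I=\{i\}$ is
$\nu_i(p)p^{-b_i(s)}+O(p^{-7/6})$. Thus
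$$F_p(s)=1+\sum_i\nu_i(p)p^{-b_i(s)}+O(p^{-7/6})$$
uniformly in our half-plane.

The Euler factor of $\prod_i\zeta_{k_i}(b_i(s))$ at $p$ has the same
expansion. So the product of the quotients of these factors converges
absolutely and locally uniformly to a holomorphic function $U$. Each quotient
is positive at $c$, whence $U(c)>0$. For $\re s<c$ all $\re b_i(s)$ exceed
$1$, which gives the convergence of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gcd}]
The Dirichlet series $F(c+1-z)=\sum\delta(d)d^{c+1}d^{-z}$ has nonnegative
coefficients and converges for $\re z>1$. By Lemma~\ref{L:Euler}, it extends
holomorphically across the line $\re z=1$, except for a pole of order exactly
$\rho$ at $z=1$. Under these hypotheses, Delange's Tauberian theorem
\cite{Delange} gives
$$\Psi(T):=\sum_{d\leq T}\delta(d)d^{c+1}\sim\kappa_0T(\log T)^{\rho-1}$$
with $\kappa_0>0$. By Lemma~\ref{L:density} and partial summation,
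$$\Delta(T)=-\frac{\Psi(T)}{T^{c+1}}+(c+1)\int_T^\infty\frac{\Psi(t)}{t^{c+2}}\,dt
\sim\frac{\kappa_0}{c}\,T^{-c}(\log T)^{\rho-1}\,.\qedhere$$
\end{proof}

\begin{remark}
A general linear combination of the $f_j$ defines a hypersurface with
canonical threshold $\min\{1,c\}$. By \cite{Stepanov} and \cite{Prokhorov},
the exponents $c<1$ occurring in Theorem~\ref{T:gcd} for $n=3$ therefore
satisfy ACC, and none of them lies in $(4/5,5/6)$ or $(5/6,1)$.
\end{remark}

\section{Brieskorn singularities in $\C^n$}\label{S:Brieskorn}
Let $f$ be the polynomial in \eqref{E:Brieskorn}. For an integer $m\geq1$ put
$$h_a(m)=\sum_{i=1}^n\left\lceil\frac m{a_i}\right\rceil\,.$$
As in \cite{Stepanov}, we start from the toric resolution. The minimization
over weight vectors then reduces to one over the single integer $m$.

\begin{lemma}\label{L:toric}
Let $0\leq c\leq1$. If $h_a(m)\geq cm$ for all $m\geq1$, then
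$$\mld_0(\C^n,cS_a)=\inf_{m\geq1}\bigl(h_a(m)-cm\bigr)\,.$$
Otherwise $(\C^n,cS_a)$ is not log canonical.
\end{lemma}
\begin{proof}
The polynomial $f$ is nondegenerate with respect to its Newton diagram. So
there is a toric log resolution $Y\to\C^n$ of the ideal
$(x_1^{a_1},\dots,x_n^{a_n})$ on which the toric boundary $D$ and the strict
transform $S'$ of $S_a$ have normal crossings over the origin
\cite{Varchenko}. Locally on $Y$, the function $f$ is the product of a
generator of this ideal and an equation of $S'$.

Let $E$ be a divisor over the origin. Put $w_i=\ord_Ex_i$ and
$m=\min a_iw_i$, so that $\ord_ES'=\ord_Ef-m\geq0$. The log discrepancy of $E$
for $(Y,D)$ is $A(E)-\sum w_i$. Since $(Y,D+S')$ is log canonical, this number
is at least $\ord_Ef-m$. Hence
$$A(E)-c\ord_Ef\geq\sum w_i-cm\geq h_a(m)-cm\,.$$

Conversely, fix $m$. The monomial valuation with weights
$\lceil m/a_i\rceil$ equals $d\ord_E$ for some integer $d\geq1$ and some
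divisor $E$ over the origin. Its value on $f$ is at least $m$, so
$$d\bigl(A(E)-c\ord_Ef\bigr)\leq h_a(m)-cm\,.$$
Both assertions follow from these two inequalities.
\end{proof}

\begin{theorem}\label{T:formula}
Let $M=\lcm(a_1,\dots,a_n)$. Then
$$\ct(\C^n,S_a)=\min\Bigl\{1,\ \min_{1\leq m\leq M}\frac{h_a(m)-1}{m}\Bigr\}\,.$$
The singularity $S_a$ is terminal if and only if $h_a(m)\geq m+2$ for
$1\leq m\leq M$. If $h_a(m)\geq m$ for all $m\geq1$, then
$$\mld_0(S_a)=\min_{m\geq1}\bigl(h_a(m)-m\bigr)\,.$$
\end{theorem}
\begin{proof}
As $S_a$ is smooth away from the origin, only divisors over the origin
matter. Lemma~\ref{L:toric} gives the first formula with $m$ running over all
positive integers. We have $h_a(m+M)=h_a(m)+\lambda M$. So the quotient
$(h_a(m)-1)/m$ at $m+M$ is a weighted mean of $\lambda$ and the quotient at
$m$. The quotient at $M$ is less than $\lambda$. Therefore the infimum is
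attained at some $m\leq M$.

The hypersurface $S_a$ is normal, so $\mld_0(S_a)=\mld_0(\C^n,S_a)$ by
inversion of adjunction on smooth varieties \cite{EMY}. Together with
Lemma~\ref{L:toric}, this gives the last formula. It also shows that $S_a$ is
terminal exactly when $h_a(m)\geq m+2$ for all $m$. If this inequality holds
for $m\leq M$, then $\lambda>1$, and the relation
$h_a(m+M)=h_a(m)+\lambda M$ extends it to all $m$.
\end{proof}

\begin{example}
For $a=(3,7,11)$, $(5,6,29)$ and $(12,18,35)$ the minimum is attained at
$m=6$, $24$ and $35$. We recover the values $1/2$, $3/8$ and $1/7$ found in
\cite{Stepanov}.
\end{example}

\begin{remark}
For rational $c<1$, the inequality $\ct(\C^n,S_a)\leq c$ means that the system
$$a_iw_i\geq m\geq1\,,\qquad\sum w_i-1\leq cm$$
has an integer solution. For fixed $n$, this can be decided in polynomial time
by Lenstra's algorithm \cite{Lenstra}. So, unless $\mathrm P=\mathrm{NP}$, the
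dimension has to vary in Theorem~\ref{T:hard}\,(i).
\end{remark}

\section{The complexity of terminality}\label{S:hard}
Write $\{x\}$ for the fractional part of $x$. Given rational numbers
$\alpha_1,\dots,\alpha_s$ with $s\geq1$, and a rational number $0<\eta<1$, put
\begin{equation}\label{E:psi}
\psi(k)=\sum_{j=1}^s\{k\alpha_j\}+k\eta\,,\qquad
\mu(\alpha,\eta)=\min_{k\in\Z_{>0}}\lceil\psi(k)\rceil\,.
\end{equation}
We first show that $\mu(\alpha,\eta)$ is the minimal log discrepancy of a
Brieskorn singularity, and then that it is hard to approximate.

\subsection{From Diophantine approximation to singularities}
The function $h_a$ involves only fractions with numerator $1$. To obtain
arbitrary numerators, we add a block of exponents in geometric progression.
Its effect is that it suffices to minimize over the multiples of one large
integer $P$.

\begin{lemma}\label{L:encode}
From $(\alpha,\eta)$ one can compute in polynomial time exponents $a$ such that
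$$\min_{m\geq1}\bigl(h_a(m)-m\bigr)=\mu(\alpha,\eta)\,.$$
In particular, $S_a$ is canonical and $\mld_0(S_a)=\mu(\alpha,\eta)$.
\end{lemma}
\begin{proof}
Write $\mu=\mu(\alpha,\eta)$. Put $\gamma_j=1-\{\alpha_j\}$ for
$1\leq j\leq s$. Choose $\gamma_0\in(1,2]$ so that
$K=\sum_{j=0}^s\gamma_j-\eta$ is an integer. Then $1\leq K\leq s+2$. The integer
$$G(k)=\sum_{j=0}^s\lceil k\gamma_j\rceil-Kk=\psi(k)+\{-k\gamma_0\}$$
equals $\lceil\psi(k)\rceil$. In particular, $1\leq\mu\leq G(1)\leq s+1$.
Since $G(k)\geq k\eta$, the minimum of $G$ is attained at some
$k\leq k_0:=\lceil2(s+1)/\eta\rceil$.

Let $D$ be the least common denominator of the $\gamma_j$, and let $L$ be the
least integer with $2^L>6k_0D$. Put $P=2^LK$. The exponents are
$$2K,\ 4K,\ \dots,\ 2^LK\quad\text{(each repeated $K$ times)}\,,$$
together with $b_j=\lceil P/\gamma_j\rceil$ for $0\leq j\leq s$. Their number
and their bit lengths are polynomial in the size of the input.

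Write $g(m)=h_a(m)-m$. Every $m\geq1$ has a unique expression
$$m=kP-Ku-e\,,\qquad k\geq1\,,\quad0\leq u<2^L\,,\quad0\leq e<K\,.$$
For $1\leq i\leq L$ we have
$\lceil m/(2^iK)\rceil=2^{L-i}k-\lfloor u/2^i\rfloor$. Moreover,
$\sum_{i=1}^L\lfloor u/2^i\rfloor=u-\sigma(u)$, where $\sigma(u)$ is the sum of
the binary digits of $u$. It follows that
\begin{equation}\label{E:g}
g(m)=e+K\sigma(u)-Kk+\sum_{j=0}^s\left\lceil\frac m{b_j}\right\rceil\,.
\end{equation}

Suppose first that $u=0$. Since $0<\gamma_j\leq2$, we have
$0\leq\gamma_j-P/b_j\leq\gamma_j^2/P\leq4/P$ and $1/b_j\leq2/P$. Hence
\begin{equation}\label{E:error}
0\leq k\gamma_j-\frac m{b_j}\leq\frac{4k+2K}{P}\leq\frac{6k}{2^L}
<\frac{k}{k_0D}\,.
\end{equation}
If $k\leq k_0$, this difference is less than $1/D$, while
$k\gamma_j\in\frac1D\Z$. So $\lceil m/b_j\rceil=\lceil k\gamma_j\rceil$ and
$g(m)=e+G(k)$. The least of these values is $\mu$. If $k>k_0$, then
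\eqref{E:g} and \eqref{E:error} give
$$g(m)\geq k\eta-\frac{(s+1)k}{k_0}\geq\frac{k\eta}2\geq s+1\geq\mu\,.$$

Now suppose that $u>0$. Then $\sigma(u)\geq1$ and $m>(k-1)P$. If $k=1$,
formula \eqref{E:g} gives $g(m)\geq s+1\geq\mu$. If $k\geq2$, it gives
$$g(m)\geq-K(k-1)+\sum_{j=0}^s\left\lceil\frac{(k-1)P}{b_j}\right\rceil
=g((k-1)P)\geq\mu\,,$$
by the case already treated. Thus $\min g=\mu$. The last assertion follows
from Theorem~\ref{T:formula}.
\end{proof}

\subsection{From label cover to Diophantine approximation}
A \emph{label cover instance} consists of a bipartite multigraph, a finite set
$\Lambda$ of labels, and a map $\pi_e\colon\Lambda\to\Lambda$ for each edge
$e=(v,v')$. A labelling of the vertices \emph{satisfies} $e$ if $\pi_e$ takes
the label of $v$ to that of $v'$. We use the following consequence of the PCP
theorem and parallel repetition.
\begin{theorem}[\cite{ALMSS}, \cite{Raz}]\label{T:PCP}
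For every $\delta>0$, it is NP-hard to distinguish label cover instances in
which some labelling satisfies all the edges from those in which every
labelling satisfies less than a fraction $\delta$ of them.
\end{theorem}
Fix an integer $C\geq2$ and take $\delta=(8C)^{-2}$. We call the two kinds of
instances \emph{positive} and \emph{negative}.

\begin{lemma}\label{L:gap}
From a label cover instance one can compute in polynomial time data
$(\alpha,\eta)$ such that $\mu(\alpha,\eta)=1$ if the instance is positive,
and $\mu(\alpha,\eta)\geq C$ if it is negative.
\end{lemma}
\begin{proof}
\emph{Step 1: a linear system.} Introduce a variable $x_0$, and a variable
$x_{v,l}$ for each vertex $v$ and label $l$. Impose the equations
$$\sum_lx_{v,l}=x_0\,,\qquad\sum_{\pi_e(l)=l'}x_{v,l}=x_{v',l'}$$
for all vertices $v$, and for all edges $e=(v,v')$ and labels $l'$. By a
\emph{solution} we mean one in nonnegative integers with $x_0\geq1$.

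A positive instance has a solution with $x_0=1$. Conversely, given a
solution, label each vertex $v$ independently, choosing $l$ with probability
$x_{v,l}/x_0$. Each edge is then satisfied with probability at least
$x_0^{-2}$. So for a negative instance every solution has $x_0>8C$.

Rename the variables $x_0,\dots,x_N$, and write the equations as
$$\ell_t(x)=\sum_{i=0}^N\ell_{ti}x_i=0\,,\qquad1\leq t\leq J\,,\quad
\ell_{ti}\in\{0,\pm1\}\,.$$
If there are $V$ vertices, every solution satisfies
$\sum_{i=0}^Nx_i=(V+1)x_0$.

\emph{Step 2: passing to residues.} Put
$$B=V+1+2J\,,\qquad T=4CB\,,\qquad H=4T\,,\qquad\varepsilon=\frac1{8HT}\,.$$
Choose an integer $Q\geq16HT$ and distinct primes $p_0,\dots,p_N$ in
$[Q,(1+\varepsilon)Q]$. This is possible with $Q$ polynomially bounded.
Indeed, take a multiple $R$ of $8HT$ and cut $[R,2R]$ into $8HT$ equal
intervals. By Chebyshev's estimate, one of them contains $N+1$ primes once $R$
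exceeds a fixed polynomial in $NHT$. The primes can be found by exhaustive
search. Let $r=p_0\cdots p_N$, and define
$$\Phi(k)=\sum_{i=0}^N\left\{\frac k{p_i}\right\}
+\sum_{t=1}^J\sum_\pm\left\{k\Bigl(\frac1{p_0}\pm
H\sum_{i=0}^N\frac{\ell_{ti}}{p_i}\Bigr)\right\}\,.$$

Let $x_i\in[0,p_i)$ be the residue of $k$ modulo $p_i$. Assume that
\begin{equation}\label{E:small}
x_0\geq1\,,\qquad\sum_ix_i\leq2T\,.
\end{equation}
We claim that $\Phi(k)>1/2$ if $x$ is not a solution, and that
\begin{equation}\label{E:Phi}
\frac{Bx_0}{2Q}\leq\Phi(k)\leq\frac{Bx_0}Q
\end{equation}
if it is one.

The terms of the double sum are the fractional parts of the numbers
$y_t^\pm=x_0/p_0\pm H\sum_i\ell_{ti}x_i/p_i$. Since
$|Q/p_i-1|\leq\varepsilon$, we have
$$\Bigl|Qy_t^\pm-\frac{Qx_0}{p_0}\mp H\ell_t(x)\Bigr|\leq2TH\varepsilon=\frac14\,,
\qquad\frac12\leq\frac{Qx_0}{p_0}\leq2T\,.$$
In particular, $|Qy_t^\pm|\leq4HT$, so $|y_t^\pm|<1/2$. If $\ell_t(x)\neq0$,
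then one of the numbers $Qy_t^\pm$ is at most $2T-H+1/4<0$. The corresponding
fractional part exceeds $1/2$. If $x$ is a solution, all $y_t^\pm$ are
positive, and
$$\Phi(k)=\sum_i\frac{x_i}{p_i}+\frac{2Jx_0}{p_0}\,.$$
This gives \eqref{E:Phi} and proves the claim.

We draw two conclusions.
\begin{description}
\item[(a)] For a positive instance, there is an integer $1\leq k<r$ with
$k\equiv1\pmod{p_0}$ and $\Phi(k)\leq B/Q$.
\item[(b)] For a negative instance, $\Phi(k)>T/Q$ whenever $p_0\nmid k$.
\end{description}
For (a), apply the Chinese remainder theorem to a solution with $x_0=1$. For
(b), suppose that $p_0\nmid k$ and $\Phi(k)\leq T/Q$. Then \eqref{E:small}
holds, because $p_i\leq2Q$. By the claim, $x$ is a solution with
$x_0\leq2T/B=8C$. This contradicts Step~1.

\emph{Step 3: the data.} Put $W=\lfloor Q/(2B)\rfloor\geq Q/(4B)$, and let
$$\eta=\frac1{4r}\,,\qquad\beta=\frac1{p_0}-\frac1{4Crp_0}\,,\qquad
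\psi(k)=W\Phi(k)+2C\{k\beta\}+k\eta\,.$$
After repeating terms, this function has the form \eqref{E:psi}, with data of
polynomial size.

For a positive instance, take $k$ as in (a). Then $\{k\beta\}\leq1/Q$, and
$$0<\psi(k)\leq\tfrac12+\tfrac14+\tfrac14=1\,.$$
Hence $\mu(\alpha,\eta)=1$.

For a negative instance, let $k\geq1$. If $k\geq4Cr$, then $k\eta\geq C$. If
$p_0\nmid k$, then $W\Phi(k)\geq C$ by (b). If $p_0\mid k$ and $k<4Cr$, then
$\{k\beta\}>1-1/p_0\geq1/2$. In every case $\psi(k)\geq C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hard}]
Part (iii) follows from Theorem~\ref{T:PCP} and Lemmas~\ref{L:gap}
and~\ref{L:encode}.

Taking $C=2$, we see that it is NP-hard to decide whether $S_a$ fails to be
terminal. By Theorem~\ref{T:formula}, such a failure is certified by an integer
$m\leq M$ with $h_a(m)\leq m+1$, and this integer has polynomial length. This
proves (ii).

The problem in (i) is in NP for the same reason. To prove that it is NP-hard,
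take the exponents $a$ constructed for $C=2$ and double them. Since
$h_{2a}(m)=h_a(\lceil m/2\rceil)$, we have
$$\min_{m\geq1}\frac{h_{2a}(m)-1}m=\frac12\min_{m\geq1}\frac{h_a(m)-1}m\,.$$
Both minima exist, by the proof of Theorem~\ref{T:formula}. Therefore
$\ct(\C^n,S_{2a})\leq1/2$ if and only if $h_a(m)\leq m+1$ for some $m$. This
holds for positive instances and fails for negative ones.
\end{proof}

\end{document}
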